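\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}

\begin{document}
\title{Orbifolds of Nikulin type of degree two via bidouble planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Camere, Garbagnati, Kapustka and Kapustka proved that a general orbifold of Nikulin type of degree $2$ and divisibility $1$ doubly covers a complete intersection $(3,4)$ in $\PP^6$, with a branch surface of degree $48$. We give a short proof by deforming three explicit equations in $\PP(1^7,2)$.
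\end{abstract}
\maketitle

\section{Introduction}

A compact K\"ahler orbifold, smooth in codimension three, is \emph{irreducible symplectic} when its smooth locus is simply connected and its holomorphic $2$-forms are spanned by a symplectic form. To get an example, divide a fourfold of $K3^{[2]}$-type by a symplectic involution and blow up the singular surface of the quotient. The result is a \emph{Nikulin orbifold}. It has $28$ singular points, of type $\frac12(1,1,1,1)$, and its deformations are the \emph{orbifolds of Nikulin type}; see \cite{MT,Me1,MR,BMM}. The first locally complete projective family of them was described by Camere, Garbagnati, Kapustka and Kapustka \cite{CGKK}.

The purpose of this paper is to simplify the proof of that description, stated below as Theorem \ref{main}. The original proof starts from the double EPW quartics of \cite{IKKR}, whose quotients are studied with the help of a computer. It constructs the covering involution from a monodromy operator and the global Torelli theorem, and controls its specialization through limits of graphs. It then recognizes the complete intersection by means of rank two bundles on $\PP^4$, and finds the degree of the branch surface by orbifold Riemann--Roch. We replace these steps by an argument in three parts.

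In Section \ref{sec:special} we take a K3 surface $S$ which is a bidouble plane, and form a double cover $Z\to J$ between two finite quotients of $S\times S$. The fourfold $Z$ is a contraction of a Nikulin orbifold, and $J$ is defined in $\PP(1^7,2)$ by equations of degrees $2$, $3$ and $4$. The branch surface has four components, of degrees $4$, $4$, $8$ and $32$.

In Section \ref{sec:def} we show that the double cover and the three equations extend over a smooth $13$-dimensional space of deformations of $Z$.

In Section \ref{sec:34} we show, by a first order computation, that the variable of weight $2$ occurs in the deformed equation of degree $2$. Eliminating it leaves a cubic and a quartic in $\PP^6$.

A polarization is an ample Cartier divisor $H$; its degree and divisibility refer to the Beauville--Bogomolov--Fujiki form $q$. A property holds for the \emph{general} pair of degree $2$ and divisibility $1$ if, for every such pair $(Y,H)$, it holds outside a proper analytic subset of the Kuranishi space $\Def(Y,H)$.

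\begin{thm}[\cite{CGKK}]\label{main}
Let $(Y,H)$ be a general orbifold of Nikulin type with a polarization of degree $2$ and divisibility $1$. Then $|H|$ defines a finite morphism $Y\to\PP^6$, of degree two onto a complete intersection of a cubic and a quartic. The branch locus is a surface of degree $48$, along which the complete intersection is singular.
\end{thm}

The global Torelli theorem and the monodromy group \cite{BMM} enter only at the very end. They serve to pass from one locally complete family to all of them, a point left implicit in the original proof.

Several ideas come from earlier work. The surfaces $S$ appear in \cite{vGS}. In \cite[\S 5.3]{CGKK} it is observed, after the proof of the theorem, that the associated orbifolds map $4:1$ onto complete intersections $(2,3)$; here this degenerate case becomes the starting point. Deforming an antisymplectic involution to study a linear system is O'Grady's method \cite{OG}, and it is carried out on singular contractions in \cite{FMOS}. Letting a generator of weight two enter a quadratic relation is the classical way of deforming hyperelliptic models, as in \cite{Ho}.

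\section{A special Nikulin orbifold of degree $2$}\label{sec:special}

We work over $\C$ and use the following general results.
\begin{itemize}
\item[(R1)] For $Y$ of Nikulin type, $(H^2(Y,\Z),q)$ is isometric to $\Lambda=U(2)^{\oplus3}\oplus E_8(-1)\oplus\langle-2\rangle^{\oplus2}$, and $D^4=6q(D)^2$ for every class $D$ \cite{Me1}.
\item[(R2)] On a connected component of the moduli space of marked irreducible symplectic orbifolds, the period map is a surjective local isomorphism, and orbifolds with the same period are bimeromorphic. Such an orbifold is projective if it has a line bundle with $q>0$ \cite[Theorems 1.1, 1.2, 3.17 and Proposition 3.22]{Me2}. In particular $\dim\Def(Y)=14$ for $Y$ of Nikulin type.
\item[(R3)] Let $\rho\colon Y\to Z$ be a $\Q$-factorial terminalization of a projective symplectic variety. Then $\Def(Y)$ and $\Def(Z)$ are smooth of the same dimension, and $\rho$ extends to a fibrewise birational morphism between the Kuranishi families, lying over a finite covering $\rho_*\colon\Def(Y)\to\Def(Z)$ \cite[\S 3, Theorem 1]{Na}.
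\end{itemize}

\subsection{A bidouble plane and two quotients of its square}

Fix a smooth plane quartic $\{f=0\}$ and a bitangent $\lambda$. Let $\{a=0\}$ be a general conic tangent to $\lambda$. It is smooth and meets the quartic transversally in eight points, none of them on $\lambda$. Choose coordinates with $a=x_0^2+x_1^2+x_2^2$, and put
\[
S=\{u^2=a(x),\ w^2=f(x)\}\subset\PP(1,1,1,1,2).
\]
This is a smooth K3 surface, and $h=\oo_S(1)$ has $h^2=4$. We use the following notation.
\begin{itemize}
\item The Galois group of $S\to\PP^2$ is $A=\{1,\alpha,\beta,\sigma\}$, where $\alpha$ changes the sign of $u$, $\beta$ changes the sign of $w$, and $\sigma=\alpha\beta$.
\item The involutions $\alpha$ and $\beta$ fix the curves $C_\alpha=\{u=0\}$ and $C_\beta=\{w=0\}$, of degrees $4$ and $8$, so they are antisymplectic. Thus $\sigma$ is symplectic. It has eight fixed points, and $\dim H^{1,1}(S)^\sigma=12$ (see \cite{vGS}).
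\item On $P=S\times S$ let $A$ act diagonally and let $s$ exchange the factors. Put
\[
G=\langle s,\sigma\rangle,\qquad\Gamma=\langle s\rangle\times A,\qquad Z=P/G,\qquad J=P/\Gamma=Z/\tau,
\]
where $\tau$ is the involution of $Z$ induced by $\alpha$.
\item Primes denote coordinates on the second factor. The symmetric matrix $M$ with entries $m_{ij}=x_ix'_j+x_jx'_i$ defines finite morphisms from $J$ and $Z$ to $\PP^5$. The pullbacks of $\oo_{\PP^5}(1)$ are ample line bundles $\oo_J(1)$ and $L$. Both pull back to $h_1+h_2$ on $P$.
\end{itemize}

For $g\in A$, the element $sg$ fixes the graph $\Delta_g$ of $g$. The element $\sigma$ fixes $64$ points of $P$, eight of which form $\Delta_1\cap\Delta_\sigma$. Hence $\Sing Z$ consists of $28$ points $\frac12(1,1,1,1)$ and of the images $W_1,W_\sigma$ of $\Delta_1,\Delta_\sigma$. These two surfaces meet in eight points, where $Z$ is locally $(\C^2/\pm1)\times(\C^2/\pm1)$. Along the complements $W_1^\circ,W_\sigma^\circ$ of these points, $Z$ has transversal $A_1$ singularities.

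Let $Y_0$ be the Nikulin orbifold obtained from $(S^{[2]},\sigma^{[2]})$. The Hilbert--Chow morphism induces a crepant birational morphism $\rho\colon Y_0\to Z$. As $Y_0$ has only points $\frac12(1,1,1,1)$, this is a $\Q$-factorial terminalization.

\begin{lem}\label{lem:degree}
The class $H_0=\rho^*L$ has degree $2$ and divisibility $1$.
\end{lem}
\begin{proof}
It is nef and $H_0^4=\frac14(h_1+h_2)^4=24$, so $q(H_0)=2$ by (R1). The surface $S/\sigma$ is the double plane branched along $\{af=0\}$. Since $af|_\lambda$ is a square, $\lambda$ lifts to a curve $C$ in the smooth locus of $S/\sigma$. Its pullback $c$ to $S$ has $h\cdot c=2$. The line bundle $\oo(C)\boxtimes\oo(C)$ descends to $\Sym^2(S/\sigma)$; let $D$ be its pullback to $Y_0$. Polarizing the relation in (R1) gives
\[
6\,q(H_0)\,q(H_0,D)=H_0^3\cdot D=\tfrac14(h_1+h_2)^3(c_1+c_2)=12,
\]
so $q(H_0,D)=1$.
\end{proof}

\subsection{The projective model of $J$}

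Put $t=uu'$ and $z=ww'$, which are sections of $\oo_J(1)$ and $\oo_J(2)$. We write $y=(M,t)$ for the seven variables of weight one.

\begin{prop}\label{prop:ring}
The ring $\bigoplus_{n\geq0}H^0(J,\oo_J(n))$ is $\C[y,z]/(e_2,e_3,e_4)$, where
\[
e_2=t^2-Q(M),\qquad e_3=\det M,\qquad e_4=z^2-F(M),
\]
$Q$ is a nondegenerate quadratic form and $F$ is a quartic form. Moreover $h^0(Z,L)=7$, $H^2(J,\oo_J)=0$, and $H^1(J,\oo_J(n))=0$ for $n\geq0$.
\end{prop}
\begin{proof}
The section ring of $(S,h)$ is free over $\C[x]$ with basis $1,u,w,uw$, and $A$ acts on these elements by its four characters. So the $\Gamma$-invariant part of $\bigoplus_n H^0(S,nh)^{\otimes2}$ is free, with basis $1,t,z,tz$, over the ring of forms of bidegree $(n,n)$, $n\geq0$, which are symmetric in $x,x'$. The latter ring is $\C[M]/(\det M)$. Indeed, $\Sym^2\PP^2$ maps bijectively, hence isomorphically, onto the normal hypersurface $\{\det M=0\}$. Finally $t^2=a(x)a(x')$ and $z^2=f(x)f(x')$ are symmetric forms, so they can be written as $Q(M)$ and $F(M)$. Explicitly $Q=\frac12\tr(M^2)-\frac14(\tr M)^2$, which is nondegenerate.

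The $G$-invariants of $H^0(S,h)^{\otimes2}$ have the $m_{ij}$ and $t$ as a basis. The vanishings follow from the K\"unneth formula, since $H^1(S,nh)=0$ and $\alpha$ acts by $-1$ on $H^2(P,\oo_P)$.
\end{proof}

Thus $J$ is a complete intersection in the smooth locus $\{y\neq0\}$ of $\PP(1^7,2)$. It has the involution $\kappa\colon(y:z)\mapsto(y:-z)$, induced by $(p,p')\mapsto(p,\beta p')$.

The next table lists the surfaces of $P$ fixed by nontrivial elements of $\Gamma$. Each is $\Gamma$-stable with general stabilizer of order two, so it maps $4:1$ onto a surface contained in $\Sing J$. The degrees follow from $(h_1+h_2)^2\cdot\Delta_g=16$ and $(h_1+h_2)^2\cdot(C_g\times C_g)=2(h\cdot C_g)^2$.
\begin{equation}\label{table}
\begin{array}{|c||c|c||c|c|c|c|}
\hline
\text{Element of }\Gamma&s&s\sigma&s\alpha&s\beta&\alpha&\beta\\
\hline
\text{Fixed surface}&\Delta_1&\Delta_\sigma&\Delta_\alpha&\Delta_\beta&C_\alpha\times C_\alpha&C_\beta\times C_\beta\\
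\hline
\text{Image in }J&V_1&V_\sigma&V_\alpha&V_\beta&U_\alpha&U_\beta\\
\hline
\text{Degree in }J&4&4&4&4&8&32\\
\hline
\text{Transform by }\kappa&V_\beta&V_\alpha&V_\sigma&V_1&U_\alpha&U_\beta\\
\hline
\end{array}
\end{equation}
The last four columns correspond to $\Gamma\setminus G$. So the branch locus of $Z\to J$ is $V_\alpha\cup V_\beta\cup U_\alpha\cup U_\beta$, of degree $48$, and $Z$ is smooth over a general point of each of these four surfaces.

\section{Deformations of the double cover}\label{sec:def}

\subsection{Extension of the involution}

Since $P\to Z$ is \'etale in codimension one, $H^i(Z,T_Z)=H^i(P,T_P)^G$. In particular $H^0(Z,T_Z)=0$, so the Kuranishi family of $Z$ is universal and $\tau$ acts on it. Let $B\subset\Def(Z)$ be the fixed locus of $\tau$, and let $\mathcal Z\to B$ be the restricted family. Then $\tau$ acts on each fibre $Z_b$. We shrink $B$ around $0$ whenever needed.

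\begin{prop}\label{prop:B}
The germ $B$ is smooth of dimension $13$. There is a vector $\xi\in T_0B$ whose image in $\mathcal T^1=\mathcal Ext^1(\Omega_Z,\oo_Z)$ vanishes along $W_\sigma^\circ$ and vanishes at no point of $W_1^\circ$.
\end{prop}
\begin{proof}
By (R2) and (R3), $\Def(Z)$ is smooth of dimension $14$. Its tangent space fits into the $\tau$-equivariant exact sequence
\begin{equation}\label{eq:T1}
0\to H^1(Z,T_Z)\to\Ext^1(\Omega_Z,\oo_Z)\to H^0(Z,\mathcal T^1).
\end{equation}
The first term is $H^1(S,T_S)^\sigma$. Contraction with the symplectic form $\omega$ of $S$ identifies it with $H^{1,1}(S)^\sigma$, of dimension $12$. As $\alpha^*\omega=-\omega$, the $(-1)$-eigenspace of $\tau$ corresponds to $H^{1,1}(S)^A=H^{1,1}(\PP^2)$, of dimension one.

The sheaf $\mathcal T^1$ vanishes at the $28$ isolated singular points, because isolated quotient singularities of dimension at least three are rigid \cite{Sch}. Elsewhere, the local models of $Z$ show that it is the direct sum of a line bundle on $W_1$ and a line bundle on $W_\sigma$. Let $g\in\{1,\sigma\}$ and let $N\simeq T_S$ be the normal bundle of $\Delta_g\simeq S$. The transversal cone $N/\pm1\subset\Sym^2N$ is cut out by the discriminant, which takes values in $(\det N)^{\otimes2}$. So the pullback of $\mathcal T^1|_{W_g^\circ}$ to $S$ minus eight points is canonically $(\det N)^{\otimes2}\simeq K_S^{-2}$. By Hartogs' theorem its sections are the multiples of $\omega^{-2}$, which is $A$-invariant and nowhere zero.

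Thus $H^0(Z,\mathcal T^1)$ embeds in $\C\oplus\C$, with one summand for each surface, and $\tau$ acts trivially on it. Since $14=12+2$, the last map of \eqref{eq:T1} is onto $\C\oplus\C$. Hence $T_0B=\Ext^1(\Omega_Z,\oo_Z)^\tau$ has dimension $13$ and still maps onto $\C\oplus\C$. The fixed locus $B$ of an involution on a smooth germ is smooth, and we take for $\xi$ a preimage of $(1,0)$.
\end{proof}

\subsection{Extension of the equations}

Let $\pi\colon\mathcal J=\mathcal Z/\tau\to B$. Invariants form a direct summand, so $\pi$ is flat and the quotient commutes with base change. Since $H^1(J,\oo_J)=H^2(J,\oo_J)=0$, the line bundle $\oo_J(1)$ extends to $\oo_{\mathcal J}(1)$. Let $L_b$ be the induced ample line bundle on the normal fourfold $Z_b$.

\begin{prop}\label{prop:equations}
The family $\mathcal J$ is embedded in $B\times\PP(1^7,2)$ by three equations $E_2,E_3,E_4$ extending $e_2,e_3,e_4$. The map given by $|L_b|$ is the quotient $Z_b\to J_b$ followed by the projection $(y:z)\mapsto y\in\PP^6$.
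\end{prop}
\begin{proof}
As $H^1(J,\oo_J(n))=0$, the sheaf $\pi_*\oo_{\mathcal J}(n)$ is free near $0$, with fibre $H^0(J,\oo_J(n))$. So $y$ and $z$ extend. They define a morphism $\mathcal J\to B\times\{y\neq0\}$ which is a closed embedding over $0$, hence over $B$. For $n=2,3,4$ the map
\[
\oo_{B,0}[y,z]_n\to(\pi_*\oo_{\mathcal J}(n))_0
\]
is surjective by Nakayama's lemma, and therefore split. So $e_n$ lifts to an element $E_n$ of its kernel. The inclusion $\mathcal J\subset\{E_2=E_3=E_4=0\}$ is an equality over $0$. As $\mathcal J$ is flat, it is an equality over $B$, again by Nakayama's lemma. Finally $h^0(Z_b,L_b)\leq7$ by semicontinuity, so the seven sections $y$ form a basis.
\end{proof}

For degree reasons we can write
\[
E_2=\varepsilon(b)\,z+(\text{a quadratic form in }y),
\]
where $\varepsilon$ is a holomorphic function on $B$ with $\varepsilon(0)=0$.

\section{Complete intersections $(3,4)$}\label{sec:34}

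\subsection{Elimination of the variable of weight two}

The symmetry $\kappa$ exchanges $V_1$, which is smoothed in the direction $\xi$, with $V_\beta$, which is not. We show that this forces $z$ to occur in $E_2$.

\begin{prop}\label{prop:epsilon}
The function $\varepsilon$ is not identically zero.
\end{prop}
\begin{proof}
Let $Z_\xi\to J_\xi$ be the deformation over $\C[\eta]/(\eta^2)$ given by the vector $\xi$ of Proposition \ref{prop:B}. Say that a point of $Z$ or $J$ \emph{lifts} if this deformation has a section through it.

Smooth points of $Z$ lift. So do the points of $W_\sigma^\circ$, where $Z_\xi$ is locally trivial. A point of $W_1^\circ$ does not lift, since $Z_\xi$ has there a local equation $\zeta_1\zeta_2-\zeta_3^2=\eta\cdot(\text{unit})$. Sections of $Z_\xi$ give sections of $J_\xi$, and $Z_\xi\to J_\xi$ is a local isomorphism over a general point of $V_1$. Therefore:
\begin{equation}\label{eq:lift}
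\text{general points of }U_\alpha,\ V_\alpha,\ V_\beta,\ V_\sigma\text{ lift, and general points of }V_1\text{ do not.}
\end{equation}

Suppose that $\varepsilon\equiv0$. The equations of $J_\xi$ are then
\[
e_2(y)+\eta\,g_2(y),\qquad e_3(y)+\eta\,\bigl(z\,\ell(y)+g_3(y)\bigr),\qquad e_4(y,z)+\eta\,g_4(y,z),
\]
where $\ell$ is a linear form and $g_n$ has degree $n$. Let $p=(y:z)$ be a singular point of $J$ with $z\neq0$. We have $\partial e_4/\partial z\neq0$ at $p$, and $de_2(y)\neq0$ because $Q$ is nondegenerate. So $de_3(y)=\mu\,de_2(y)$ for a number $\mu$ depending only on $y$. Substitute $(y+\eta\dot y,\,z+\eta\dot z)$ into the three equations. The third can always be solved for $\dot z$, and the first two can be solved for $\dot y$ exactly when
\[
z\,\ell(y)=\mu\,g_2(y)-g_3(y).
\]
The right hand side does not involve $z$. Consequently, \emph{if $p$ lifts, then $\kappa(p)$ lifts if and only if $\ell(y)=0$.}

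This applies to general points of the five surfaces in \eqref{eq:lift}, since $z=ww'$ vanishes identically on none of them. From $\kappa(U_\alpha)=U_\alpha$ and $\kappa(V_\alpha)=V_\sigma$ we find that $\ell$ vanishes on $U_\alpha\cup V_\alpha$. From $\kappa(V_\beta)=V_1$ we find that $\ell\neq0$.

However, the image of $U_\alpha\cup V_\alpha$ spans $\PP^6$. Indeed, on $U_\alpha$ we have $t=0$, while $x$ and $x'$ vary independently on a conic which spans $\PP^2$. Since $M$ is bilinear in $x,x'$, the image of $U_\alpha$ spans the hyperplane $\{t=0\}$. On $V_\alpha$ the coordinate $t=-u^2$ is not identically zero. This is a contradiction.
\end{proof}

\subsection{The branch surface}

\begin{prop}\label{prop:model}
For $b\in B$ near $0$ with $\varepsilon(b)\neq0$, the pair $(Z_b,L_b)$ satisfies the conclusion of Theorem \ref{main}.
\end{prop}
\begin{proof}
The equation $E_2=0$ expresses $z$ as a quadratic form in $y$. So the projection embeds the fourfold $J_b$ in $\PP^6$, as the subscheme defined by the cubic and the quartic obtained from $E_3$ and $E_4$. By Proposition \ref{prop:equations}, the system $|L_b|$ gives the double cover $Z_b\to J_b$.

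Let $\mathcal R\subset\mathcal Z$ be the fixed locus of $\tau$. Its fibre $R_b$ maps bijectively onto the branch locus. At the points where $\mathcal Z\to B$ is smooth, $\tau$ can be linearized over $B$, so $\mathcal R\to B$ is smooth too. By \eqref{table}, $R_0$ is a surface of degree $48$, and $R_0\cap\Sing Z$ has dimension at most one. Hence two general linear forms in $y$ cut $R_0$ transversally in $48$ points, all smooth on $Z$. By properness and the implicit function theorem, they cut $R_b$ transversally in exactly $48$ points for $b$ near $0$. Thus the branch locus has dimension two, and its two-dimensional part has degree $48$.

We finish with the purity theorem \cite[Exp.~X, Th\'eor\`eme 3.4]{SGA2}: a finite \'etale cover of the punctured spectrum of a local ring extends to an \'etale cover if the ring is a complete intersection of dimension at least three, or is regular of dimension at least two. Apply it at the generic points of the branch locus, recalling that $Z_b$ is normal. The first case excludes components of dimension less than two. The second shows that $J_b$ is singular along the branch surface.
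\end{proof}

\subsection{The general orbifold of degree $2$}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{One locally complete family.} By (R3), $B'=\rho_*^{-1}(B)$ is a hypersurface in $\Def(Y_0)$. For $r\in B'$ and $b=\rho_*(r)$ we have a birational morphism $Y_r\to Z_b$, and the pullback $H_r$ of $L_b$ is a deformation of $H_0$. By (R2), the locus where $H_0$ stays of type $(1,1)$ is a smooth hypersurface germ. It contains $B'$, so it equals $B'$ as a set.

For very general $r\in B'$, the orbifold $Y_r$ is projective of Picard rank one by (R2), so $H_r$ is ample. Also $\varepsilon(b)\neq0$, by Proposition \ref{prop:epsilon}. Both conditions are open, and when $H_r$ is ample the morphism $Y_r\to Z_b$ is an isomorphism. By Lemma \ref{lem:degree} and Proposition \ref{prop:model}, we obtain a pair $(Y_r,H_r)$ of degree $2$ and divisibility $1$ all of whose small polarized deformations satisfy the conclusion of the theorem.

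\emph{All families.} For each pair $(Y,H)$ of degree $2$ and divisibility $1$, represent $\Def(Y,H)$ by a small ball. The polarized family over it is pulled back from a Hilbert scheme, on which the conclusion of the theorem is a constructible condition. So either the conclusion holds outside a proper analytic subset of the ball, in which case we call the ball \emph{good}, or it fails outside such a subset. We have found one good ball, and the usual period argument shows that all are good, as follows.

Fix a component $\mathfrak M$ of the moduli space of marked orbifolds of Nikulin type. The lattice $\Lambda$ has signature $(3,13)$ and its discriminant group has length $8$, so it contains $U^{\oplus2}$ \cite[Corollary 1.13.5]{Ni}. By Eichler's criterion \cite[Proposition 3.3]{GHS}, its vectors of square $2$ and divisibility $1$ form one orbit under the group $O^+(\Lambda)$ of orientation preserving isometries. Fix such a vector $v$. The monodromy group is the whole of $O^+(\Lambda)$ by \cite[Theorem 1.1]{BMM} (see also \cite{Nan}). Hence every $(Y,H)$ has a marking in $\mathfrak M$ sending $H$ to $v$.

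The period map now identifies each ball with an open subset of the period domain of $v^\perp$. This domain has two components. All the balls lie in the same one, say $\mathcal D$, because the orientation defined by the real and imaginary parts of the symplectic form and a K\"ahler class is constant on $\mathfrak M$.

Let $\mathcal D^\circ\subset\mathcal D$ be the set of periods whose orthogonal in $\Lambda$ is $\Z v$. By (R2), each of them is the period of a projective orbifold in $\mathfrak M$, and the orientation shows that $v$, rather than $-v$, is ample. So the balls cover $\mathcal D^\circ$. Two orbifolds in $\mathfrak M$ with the same period in $\mathcal D^\circ$ are birational. Being terminal with trivial canonical class, they are isomorphic in codimension one; having Picard rank one, they are isomorphic as polarized varieties. Now $\mathcal D^\circ$ is the complement of countably many hypersurfaces in $\mathcal D$. It follows that the union of the balls is connected, and that a ball meeting a good ball is good. Hence every ball is good.
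\end{proof}

\subsection{Two complements}

Neither of the following remarks is used above.

\begin{rem}
The word ``general'' cannot be removed from Theorem \ref{main}. The map $(p,p')\mapsto(p,\sigma p')$ induces an involution $\theta$ of $Z$ (compare \cite[\S 8.2]{MR}). It commutes with $\tau$, acts trivially on $H^1(Z,T_Z)$, exchanges $W_1$ and $W_\sigma$, and changes the signs of $t$ and $z$. By \eqref{eq:T1}, its fixed locus in $B$ contains a disc whose tangent vector has both components in $\C\oplus\C$ nonzero. By the Jacobian criterion, the nearby fibres $Z_b$ over the punctured disc are singular only at the $28$ points. They are therefore $\Q$-factorial and terminal, so they coincide with the orbifolds $Y_r$ above them. Over this disc the generators and relations can be lifted $\theta$-equivariantly. Then $E_2$ is invariant and does not involve $z$, so the image of $Z_b$ in $\PP^6$ lies on a quadric.
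\end{rem}

\begin{rem}
The same special fibre gives the Riemann--Roch formula of \cite{CGKK}. Let $D$ be a Weil divisor on a projective orbifold of Nikulin type, non-Cartier at exactly $k$ points. In the Riemann--Roch theorem of \cite{Bl}, a singular point contributes $\frac1{32}$ if $D$ is Cartier there and $-\frac1{32}$ otherwise. By the generalized Fujiki relations (see \cite[\S 3]{BS}), we thus have $\chi(D)=\Phi(q(D))-\frac k{16}$ for a universal polynomial $\Phi$. For $n\geq1$ the eigenspaces of $\sigma$ on $H^0(S,nh)$ have dimensions $n^2+2$ and $n^2$, so
\[
\Phi(2n^2)=h^0(Z,nL)=\binom{n^2+3}{2}+\binom{n^2+1}{2}=n^4+3n^2+3.
\]
Hence $\chi(D)=\frac14\bigl(q(D)^2+6q(D)+12\bigr)-\frac k{16}$.
\end{rem}

\end{document}
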